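# Electroweak Phase Transitions of Prescribed Strength and Bubble Separation, with Thermal Dark Matter, in the Two Scalar Singlet Extension of the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two scalar singlet extension of the standard model is shown to contain electroweak phase transitions whose strength $\alpha$ and mean bubble separation $R_*$ can be chosen independently. The range covered is $2/3\le\alpha\le10^3$, with $R_*$ between 0.02 and 0.3 Hubble lengths. The couplings are constructed analytically from the one-loop effective potential, at leading order in the weak coupling of one singlet. At every point the transition completes and the sphalerons remain frozen after reheating. The other singlet is a thermal relic of mass 0.47–1.06 TeV, with the **Planck** abundance and a vanishing tree-level nucleon amplitude. The estimated gravitational wave signals lie in the **LISA** band. One coupling must be finely tuned.

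## 1 Introduction

The Standard Model (SM) has no dark matter (DM) candidate. Its electroweak phase transition (EWPT) is a crossover, which produces no bubbles and hence none of the associated gravitational waves (GW). One real singlet can make the transition first order [1], and a second, $Z_2$-odd singlet can be the DM. Shajiee and Tofighi [2] found numerically that this model accommodates a strong EWPT, GW signals and the DM together; see also [3]. Their eight benchmark points have $\alpha\le0.54$ and inverse duration $\beta/H\ge130$.

Much stronger transitions were later obtained in the classically scale invariant version of the model [4,5]. In [4] only one parameter is free once the relic density is imposed, so the strength and the duration cannot be varied separately. Direct detection there requires a DM mass above 1.56 TeV, apart from a narrow window of degenerate scalars. Ref. [5] likewise finds masses above 1.5 TeV. A recent study of a related scale invariant model obtains $\beta/H\simeq60$–$320$ [6].

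For the polynomial potentials studied by Ellis, Lewicki and No, percolation limits the supercooling [7], and the strength is correlated with the duration [8]. Their single-field parametrization with a zero-temperature barrier reaches slower transitions. It is not tied to a particle spectrum, however, and they regard it as only indicative at very small quartic coupling [8].

The DM sector is also more constrained than in 2018. A singlet of about a TeV that obtains $\Omega h^2=0.120$ [9] through the Higgs portal has a nucleon cross section near $8\times10^{-46}\,\mathrm{cm}^2$ [10], which **LZ** excludes [11]. A second mediator can cancel this amplitude [3,12].

In the present work the problem is solved in the inverse direction. The vacuum energy, the nucleation temperature and the bubble separation are given, and couplings are constructed that realize them together with viable DM. The Higgs bath pushes a light singlet toward the electroweak vacuum, while the DM bath holds it back. The net holding force has exactly one minimum as a function of temperature. Its position fixes $\alpha$, and the barrier remaining there fixes $R_*$.

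Light singlets that control the EWPT [13], thermal trapping [14] and nucleation at a minimum of the action [15] are known ideas. The new elements are the competition between the two baths and the resulting coverage of a whole region of the $(\alpha,R_*)$ plane.

Section 2 defines the model and states the result. The EWPT, the GW and the DM are treated in sections 3, 4 and 5, and section 6 concludes.

## 2 The Model

With $x=S_1/w$, the tree-level potential is taken to be

$$V=\lambda(H^\dagger H)^2+m^2(x)H^\dagger H+\tfrac12M(x)^2S_2^2+2\kappa_3S_2^2H^\dagger H+\tfrac{\lambda_2}{4}S_2^4+P(x),\tag{2.1}$$

where

$$m^2(x)=m_0^2-Ax,\qquad M(x)=M_0+Gx,\tag{2.2}$$

and $P$ is a quartic polynomial. In the notation of [2], $\kappa_1=-A/2w$, $\kappa_2=0$ and $\kappa_5=M_0G/w$. The potential also contains $S_1^2S_2^2$. This operator is renormalizable and allowed by the symmetry $S_2\to-S_2$, but it was omitted in [2].

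The vacuum will be at $(h,S_1,S_2)=(v,w,0)$, with $v=246.22$ GeV and $\mu^2\equiv\lambda v^2\simeq M_H^2/2=7837\ \mathrm{GeV}^2$. Let $\epsilon$ be the released vacuum energy, $T_n$ the nucleation temperature and $H_n$ the Hubble rate at that time. The strength is $\alpha=\epsilon/\rho_R(T_n)$, where $\rho_R=\pi^2g_*T^4/30$ and $g_*=106.75$. The following parameters are fixed at the outset:

$$w=30\ \mathrm{TeV},\qquad\lambda_2=\tfrac12,\qquad A=\frac{\epsilon}{(500\ \mathrm{GeV})^2},\qquad m_0^2=A-\mu^2.\tag{2.3}$$

**Result.** Let $(\epsilon,T_n,R_*)$ satisfy

$$\epsilon\ge3\times10^9\,\mathrm{GeV}^4,\qquad\epsilon+\rho_R(T_n)\le7.5\times10^9\,\mathrm{GeV}^4,\qquad T_n\ge\frac{m_0}{4},\qquad0.02\le H_nR_*\le0.3.\tag{2.4}$$

Then $M_0$, $G$, $\kappa_3$ and $P$ can be chosen so that:

1. $(v,w,0)$ is the global minimum at zero temperature.
2. A universe starting in equilibrium at high temperature remains electroweak symmetric down to $T_n$. Bubbles then nucleate with density $R_*^{-3}$, and the transition completes.
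3. The reheating temperature is below the sphaleron freeze-out temperature.
4. $S_2$ has the observed relic density, a mass between 0.47 and 1.06 TeV, and no tree-level nucleon scattering at zero momentum transfer.

At $\epsilon=3\times10^9\,\mathrm{GeV}^4$, the temperature $T_n$ runs from 16.1 to 106 GeV. Every $\alpha$ from $2/3$ to $10^3$ therefore occurs with every $R_*$ in (2.4).

As in [2], the result refers to one-loop thermal functions without daisy resummation, homogeneous nucleation, a wall velocity $v_b\simeq1$ and tree-level DM amplitudes. The thermal functions are not expanded at high temperature. Terms of relative order $1/w^2$ are dropped, and their size is given in section 4.

The ranges (2.4) imply, in GeV units,

$$1.2\times10^4\le A\le3\times10^4,\qquad64\le m_0\le149,\qquad354\le\frac{2A}{m_0}\le404,\qquad T_n\le110.\tag{2.5}$$

Sections 3 and 4 hold for every

$$415\ \mathrm{GeV}\le G\le550\ \mathrm{GeV},\qquad-0.09\le\kappa_3\le0.\tag{2.6}$$

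The DM requirements select values in these intervals in section 5.

The field $S_2$ does not condense at any $x$. Since $\lambda\lambda_2>4\kappa_3^2$, the potential is strictly convex in $(h^2,S_2^2)$, so it is enough to check that $M^2+2\kappa_3h^2\ge0$ at the minimum in $h$. This is immediate when $h=0$. Otherwise $x>0$ and $h^2\le Ax/\lambda$, so $2|\kappa_3|h^2\le4.2\times10^4x\ \mathrm{GeV}^2<4M_0Gx\le M^2$.

## 3 Electroweak Phase Transition

After minimization over the Higgs field, the effective potential is

$$F(x,T)=U(x)+f(M(x),T)+f_H(x,T),\qquad f(M,T)=T\!\int\!\frac{d^3p}{(2\pi)^3}\ln\!\left(1-e^{-\sqrt{p^2+M^2}/T}\right).\tag{3.1}$$

Here $U$ is $P$ plus the Coleman–Weinberg term $M^4[\ln(M^2/Q^2)-3/2]/64\pi^2$. The SM free energy $f_H$ obeys $\partial_xf_H=-A\Phi$, with $\Phi=\langle H^\dagger H\rangle$. Vacuum loops involving the Higgs field are of order $10^7\,\mathrm{GeV}^4$, about 1% of $\epsilon$, and are dropped.

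For $m^2(x)>0$ the gauge bosons and fermions are massless, and $f_H=4f(m,T)$ up to an $x$-independent term. Nucleation takes place entirely in this region. Elsewhere only two properties of the SM are needed. The first is $\Phi\ge0$. The second is $|\partial\Phi/\partial m^2|\simeq1/2\lambda$ below the crossover, which occurs at $T\simeq160\sqrt{-m^2/\mu^2}$ GeV [16]. The argument tolerates ten times this slope.

**Thermal functions.** Let primes on $f$ denote $M$ derivatives, and put $n=f'/M$, $z=M/T$ and $u=lz$. The standard Bessel series, summed over $l\ge1$, are

$$n=\frac{T^2}{2\pi^2}\sum_l\frac{uK_1(u)}{l^2},\qquad f''=\frac{T^2}{2\pi^2}\sum_l\frac{uK_1-u^2K_0}{l^2},\qquad\frac{\partial n}{\partial M^2}=-\frac1{4\pi^2}\sum_lK_0(u).$$

Thus $n$ is positive, decreasing and convex in $M^2$. The inequalities $uK_1\le1$, $u^2K_0\le\frac12$ and $u^2K_1\le0.65$, together with $\int_0^\infty K_0\,du=\pi/2$, give

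$$n\le\frac{T^2}{12},\qquad|f''|\le\frac{T^2}{12},\qquad f'\le0.04\,T^3,\qquad\left|\frac{\partial n}{\partial M^2}\right|\le\frac{T}{8\pi M}.\tag{3.2}$$

The third derivative has the Matsubara representation

$$f'''=-\frac1{4\pi}\Big[T\sum_{\omega\in2\pi T\mathbb Z}-\int\frac{d\omega}{2\pi}\Big]\psi(\omega),\qquad\psi=3s-s^3,\qquad s=\frac{M}{\sqrt{\omega^2+M^2}}.$$

The function $\psi$ decreases with $|\omega|$ from $\psi(0)=2$, and $\psi\le1$ for $|\omega|\ge3M$. Comparing the nonzero modes with the integral over $|\omega|\ge2\pi T$ yields

$$f'''\le\frac1{4\pi^2}\int_0^{2\pi T}(\psi-1)\,d\omega\le\min\Big(\frac{T}{2\pi},\frac{3M}{4\pi^2}\Big).\tag{3.3}$$

The temperature derivative of $n$ is $\partial_Tn=Tr(z)/6$, where

$$r(z)=\frac{3z^2}{\pi^2}\sum_lK_2(lz)=\frac{3z^3}{4\pi^2}\int_0^\infty\frac{e^{2t}\sqrt{e^{2t}-1}}{\sinh^2(ze^t/2)}\,dt,\qquad r(0)=1.\tag{3.4}$$

The integrand is log-concave in $(t,\ln z)$, because $\ln(e^{2t}-1)$ is concave and $y\coth y$ is increasing. Marginals of log-concave functions are log-concave [17], so $\ln r$ is concave in $\ln z$. Since $r$ is analytic and decays exponentially, the index

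$$\nu(z)=-\frac{zr'(z)}{r(z)}$$

increases strictly from 0 to $\infty$.

**The holding force.** Let $J(T)$ and $L(T)$ be the thermal contributions to $F_x$ and $F_{xx}$ at $x=0$. Then

$$J=GM_0\,n(M_0,T)-2A\,n(m_0,T),\qquad\frac{dJ}{dT}=\frac T6\Big[GM_0\,r\Big(\frac{M_0}T\Big)-2A\,r\Big(\frac{m_0}T\Big)\Big].\tag{3.5}$$

The parameter $M_0$ is fixed by

$$M_0\,r(M_0/T_n)=\frac{2A}{G}\,r(m_0/T_n),\qquad M_0>m_0.\tag{3.6}$$

The function $zr(z)$ rises once and then falls to zero, and $2A/G<m_0$. Hence (3.6) has exactly one solution, which is continuous in $G$.

The ratio $r(M_0/T)/r(m_0/T)$ has the positive logarithmic derivative $\nu(M_0/T)-\nu(m_0/T)$. Therefore $dJ/dT$ changes sign only once, and **$J$ has its unique global minimum at $T_n$**, with

$$J''(T_n)=\frac A3\,r(m_0/T_n)\big[\nu(M_0/T_n)-\nu(m_0/T_n)\big]>0.\tag{3.7}$$

The same monotonicity shows that $M_0$ increases with $T_n$. At $T_n=110$ GeV the right side of (3.6) exceeds $0.27\,T_n$ by (2.5), whereas $4.6\,r(4.6)=0.25$. Thus $M_0<510$ GeV. For $J_n=J(T_n)$ and $L_n=L(T_n)$, eq. (3.2) gives

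$$0<-J_n\le\frac{AT_n^2}{6}\le0.0081\,\epsilon,\qquad|L_n|\le\frac{G^2T_n^2}{12}+\frac{A^2T_n}{4\pi m_0}\le(0.102+0.0071)\,\epsilon.\tag{3.8}$$

**The polynomial $P$.** Its four coefficients are determined by the linear conditions

$$U'(0)=j-J_n,\qquad U''(0)=-L_n,\qquad U'(1)=\frac{Av^2}2,\qquad U(0)-U(1)+\frac{\mu^2v^2}4=\epsilon.\tag{3.9}$$

The first two place an inflection point of small slope $j>0$ at $(x,T)=(0,T_n)$. The last two make $(v,w,0)$ stationary, with depth $\epsilon$. Section 4 gives $j<10^{-6}\epsilon$, so $j$ is omitted from the numerical bounds.

Write $U'(x)=j-J_n-L_nx+x^2k(x)$, so that $k(x)=\int_0^1(1-t)U'''(tx)\,dt$. Put $\gamma=G^4/8\pi^2\le0.39\,\epsilon$ and $x_0=M_0/G\ge0.116$. Since $U^{(5)}=6\gamma/(x+x_0)$, one has

$$0<k''(x)\le\gamma/x\qquad(x>0).\tag{3.10}$$

Integration by parts in (3.9) gives

$$\begin{aligned}k(1)&=\tfrac12Av^2+J_n+L_n,\\-k(0)&=12\epsilon+\tfrac32Av^2-3\mu^2v^2-9J_n-3L_n-\int_0^1(x-x^4)k''\,dx,\\U''(1)&=12\epsilon+3Av^2-3\mu^2v^2-6J_n-L_n+\int_0^1x^4k''\,dx.\end{aligned}$$

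Inserting $Av^2=0.2425\,\epsilon$, $0.063\le\mu^2v^2/\epsilon\le0.159$, (3.8) and (3.10), one finds

$$0\le\frac{k(1)}\epsilon\le0.24,\qquad11.2\le-\frac{k(0)}\epsilon\le12.6,\qquad12.1\le\frac{U''(1)}\epsilon\le12.8.\tag{3.11}$$

**The high phase.** The fourth derivative of $U$ is $U''''(x)=U''''(0)+6\gamma\ln|1+x/x_0|$. The inequality $k(1)-k(0)\le U''''(1)/6$ then gives $U''''(0)\ge61\epsilon$. The mean of the logarithm over any interval $[x,0]$ exceeds $-2$. Consequently

$$U'''(x)\le U'''(0)\le-22.4\,\epsilon\qquad(x\le0).$$

For $x\le-x_0$ both thermal contributions to $F_x$ are nonpositive, so

$$F_x\le\epsilon\,(0.0082+0.11|x|-11.2x^2)<0.$$

For $-x_0\le x\le0$ the Higgs contribution to $F_{xxx}$ is negative, by the convexity of $n$. Eq. (3.3) then gives, at every temperature,

$$F_{xxx}\le-22.4\,\epsilon+\frac{3G^3M_0}{4\pi^2}\le-20\,\epsilon.\tag{3.12}$$

Finally, $F_x(0,T)=j+J(T)-J_n>0$. It follows that at each temperature $F$ has exactly one stationary point $x_f(T)$ with $x<0$. It is a minimum, it depends smoothly on $T$, and it has $h=0$. Integrating (3.12) from $x_f$ to 0 also gives

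$$F_{xx}(x_f,T)^2\ge40\,\epsilon\,[\,j+J(T)-J_n\,].\tag{3.13}$$

At sufficiently high temperature, the thermal slope $T^2[GM(x)-2A]/12$ and the quartic term make $F_x>0$ for all $x\ge0$. Then $x_f$ is the only minimum, so no special initial condition is needed.

**The low phase.** At $T=T_n$ and $x\ge0$, the DM contribution to $F_x$ exceeds its tangent at the origin by at most $G^3T_nx^2/4\pi\le0.49\,\epsilon x^2$. The Higgs contribution is concave for $x\le1/4$, where $m^2>0$. For $x\ge1/4$ it is nonpositive, so it exceeds its tangent by at most $(0.0081+0.0071x)\epsilon\le0.16\,\epsilon x^2$. Since $k$ lies below its chord,

$$F_x(x,T_n)\le j+\epsilon x^2\,[-11.2(1-x)+0.24x+0.65]\le j-\frac{\epsilon x^2}4\qquad(0\le x\le0.9).\tag{3.14}$$

On $[0,1]$ the chord exceeds $k$ by at most $-\gamma x\ln x$, and beyond $x=1$ it lies below $k$. Hence $k\ge-1.3\,\epsilon$ for $x\ge0.9$. Convexity of $k$ then gives

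$$U''(x)\ge x\,[3k(x)-k(0)]-|L_n|\ge6.4\,\epsilon\qquad(x\ge0.9).\tag{3.15}$$

In this region $m^2\le-0.61\mu^2$, so the Higgs is condensed for $T\le110$ GeV. It lowers the curvature by about $A^2/2\lambda\le0.47\,\epsilon$, and the DM lowers it by at most $0.11\,\epsilon$. Thus $F$ is convex there. Once the small barrier near the origin is crossed, the potential descends without interruption to a single broken minimum.

At $T=0$, eqs. (3.8) and (3.11) give $F_x\le U'<0$ on $[0.04,0.9]$, and $F(x,0)\ge F(0,0)-0.002\,\epsilon$ for $x\le0.04$. On $x\ge0.9$ the potential is convex, with its minimum at $x=1$ and $F(1,0)=F(0,0)-\epsilon$. This proves statement 1.

**Reheating.** The energy bound in (2.4) gives $T_{\rm reh}\le125$ GeV, using $g_*\ge95$ in the broken phase. On $[0.98,1]$ the estimate (3.15) improves to $U''\ge10\,\epsilon$. Also $U'(1)\le0.122\,\epsilon$, and $Gf'\le0.015\,\epsilon$ by (3.2). Therefore $F_x<0$ on $[0.9,0.986]$, and the low phase has $m^2\le-0.946\mu^2$.

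The SM sphalerons freeze out at $131.7\pm2.3$ GeV [16], a temperature that scales as $\sqrt{-m^2}$. Here its central value is at least 128 GeV, which proves statement 3. This test replaces $v_c/T_c\gtrsim1$, because the transition occurs far below the degeneracy temperature.

## 4 Gravitational Waves

The nucleation rate is $\Gamma=\Gamma_0e^{-S}$, where $S=S_3/T$ and

$$S_3=4\pi\int d\rho\,\rho^2\Big[\frac{w^2}2\Big(\frac{dx}{d\rho}\Big)^2+F(x,T)-F(x_f,T)\Big].\tag{4.1}$$

Put $\tau=\ln(T/T_n)$ and $b=-F_{xxx}(0,T_n)/6\simeq4\epsilon$. The conditions (3.6) and (3.9) remove the terms linear in $\tau$ and in $x$ from $F_x$, leaving

$$F_x=j+\tfrac12T_n^2J''\tau^2+T_nL'\,\tau x-3bx^2+\dots$$

The derivatives $J''$ and $L'$ are taken at $T_n$. In terms of $y=x-x_f$,

$$F-F(x_f)=\tfrac12\sqrt D\,y^2-by^3+\dots,\qquad D=12bj+D_2\tau^2,\qquad D_2=6bT_n^2J''+(T_nL')^2.\tag{4.2}$$

Eq. (3.7) ensures that $D_2>0$.

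A canonical field with potential $\frac12m^2\phi^2-\eta\phi^3$ has $S_3=Cm^3/\eta^2$, with $C=4.85$ [18]. Writing $j=b\delta^2/12$, one obtains

$$S(\tau)=S_0\Big(1+\frac{\tau^2}{\tau_0^2}\Big)^{3/4},\qquad S_0=\frac{Cw^3\delta^{3/2}}{\sqrt b\,T_n},\qquad\tau_0=\frac{b\,\delta}{\sqrt{D_2}}.\tag{4.3}$$

At fixed $S_0$, both $\delta$ and $\tau_0$ are of order $1/w^2$.

Four competing decay channels have to be excluded.

- *Bounces of larger amplitude.* If the central amplitude is $y_0\gg\sqrt D/b$, then $|F_x|=O(by_0^2)$ along the profile. The field therefore stays above $y_0/2$ out to a radius of order $w/\sqrt{by_0}$. Its action, which is two thirds of the gradient energy, is at least of order $w^3y_0^{3/2}/\sqrt b$ and exceeds (4.3).
- *Other field directions.* Eq. (4.1) is a lower bound on the three-field action, since it minimizes over $h$ and $S_2$ and omits their gradients. The bounce (4.3) attains this bound, because $h=S_2=0$ throughout it. In particular, the action is gauge independent at this order.
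- *Other temperatures.* On the bounded temperature range where a second minimum exists, there is a constant $b'$, independent of $w$, such that $F-F(x_f)\ge\frac12F_{xx}(x_f)y^2-b'|y|^3$ for all $y$. The least action increases with the potential, by its variational characterization [19]. Hence $S_3\ge Cw^3F_{xx}(x_f)^{3/2}/b'^2$. By (3.13) this is of order $w^3$ outside any fixed neighborhood of $T_n$.
- *Quantum tunneling.* Its action exceeds $S_0$ by a factor of order $T_n/m_f$, where $m_f=\sqrt{b\delta}/w\sim0.1$ GeV is the singlet mass in the false vacuum.

The rate is thus a narrow Gaussian in time, a situation analyzed in [15]. Integration with $|dt|=d\tau/H_n$ gives

$$R_*^{-3}=\frac{\Gamma_0\,\tau_0}{H_n}\sqrt{\frac{4\pi}{3S_0}}\;e^{-S_0}.\tag{4.4}$$

The prefactor varies only as a power of $S_0$, so (4.4) can be solved for any $R_*$ in (2.4). The estimate $\Gamma_0=m_f^4(S_0/2\pi)^{3/2}$ gives $S_0\approx100$–$110$, and a different prefactor only shifts this value. The remaining coupling is then

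$$j=\frac{b\,\delta^2}{12},\qquad\delta=\frac1{w^2}\Big(\frac{S_0T_n\sqrt b}{C}\Big)^{2/3}.\tag{4.5}$$

Changing $j$ changes $R_*$, while $\epsilon$ and $T_n$ stay fixed. This is the claimed independence.

At $w=30$ TeV the neglected terms are small:

- The quartic correction to the action is of relative order $\delta<10^{-3}$.
- The $S_1$ bath adds $-bT^2/4w^2$ to $J$. This changes the right side of (3.6) by the fraction $3b/[2Aw^2r(m_0/T_n)]$, which is at most about 2% for $T_n\ge m_0/4$.
- The width of the nucleation window is $\tau_0/\sqrt{3S_0/2}$ Hubble times. It grows to about $3\times10^{-3}$ at the lowest $T_n$, still well below $H_nR_*$.

The leading friction on a fast wall [20] is at most

$$\frac{T_n^2}{24}\,(6M_W^2+3M_Z^2+6M_t^2+M_H^2+M_2^2)<\frac\epsilon4,$$

where $M_2$ is the DM mass. This supports the assumption $v_b\simeq1$.

Let the scale factor be $a=1$ at nucleation, and put $\ell=\int dt/a$. The false vacuum fraction is $e^{-I}$, with $I=\frac{4\pi}3(\ell/R_*)^3$. Percolation occurs at $I=0.34$, that is, at $\ell=0.433R_*$. Since the Hubble rate does not increase, $1/a\ge1-H_n\ell\ge0.87$ at that time. Therefore

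$$\frac{dI}{dt}=\frac{3I}{a\ell}\ge6.8\,H_n>3H_n.\tag{4.6}$$

The physical volume of false vacuum is thus shrinking at percolation, which is the completion criterion of [7]. One Hubble time after nucleation, $\ell\ge(1-e^{-1})/H_n$ and $I\ge39$. This proves statement 2, including the vacuum dominated cases.

The size of the signal can be estimated from the sound wave fit used in [2,21], multiplied by the lifetime factor of [8]. With $\beta=(8\pi)^{1/3}/R_*$, the peak is

$$\Omega_{sw}h^2\simeq9\times10^{-7}\,\frac{K^2(H_nR_*)^2}{\sqrt{3K/4}},\qquad f_{sw}\simeq\frac{5.6\times10^{-5}\,\mathrm{Hz}}{H_nR_*}\,\frac{T_{\rm reh}}{100\ \mathrm{GeV}}.\tag{4.7}$$

Here $K=\kappa\alpha/(1+\alpha)$ and $\kappa=\alpha/(0.73+0.083\sqrt\alpha+\alpha)$.

Over the region (2.4), the peak runs from $3\times10^{-11}$ to $9\times10^{-8}$, at frequencies of about 0.2–3.5 mHz. The same formula gives $2\times10^{-11}$ for the loudest point of [2], BM7. The fit is extrapolated at large $\alpha$, so these amplitudes are indicative. The result of section 2 does not depend on it.

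Table 1 shows two points, evaluated directly from the formulas of sections 3–5.

| $H_nR_*$ | $S_0$ | $j$ (GeV$^4$) | $f_{sw}$ (mHz) | $\Omega_{sw}h^2$ |
|---|---|---|---|---|
| 0.03 | 104 | $1.4\times10^2$ | 2 | $7\times10^{-10}$ |
| 0.3 | 111 | $1.6\times10^2$ | 0.2 | $7\times10^{-8}$ |

**Table 1.** Two points with $\epsilon=4\times10^9\,\mathrm{GeV}^4$ and $T_n=60$ GeV, so that $\alpha=8.8$. Both have $m_0\simeq90$, $M_0\simeq180$, $G\simeq460$, $M_1\simeq7.3$ and $M_2\simeq640$ (all in GeV), with $\kappa_3\simeq-0.048$ and $|\theta|\simeq0.008$.

## 5 Dark Matter

Put $\lambda_P=-4\kappa_3$. The DM mass is given by $M_2^2=M(1)^2-\lambda_Pv^2/2$, and section 3 gives $479\ \mathrm{GeV}\le M(1)\le1060\ \mathrm{GeV}$. Reheating reaches about 96 GeV or more, far above the freeze-out temperature $M_2/25$. The DM therefore returns to equilibrium after the transition, and its relic density is not diluted.

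Every coupling of $S_1$ carries a factor $1/w$. Annihilation into $S_1$, or through its exchange, is negligible at this order. So is the Sommerfeld effect, since $G^2M_2/(4\pi w^2M_1)<10^{-2}$, where $M_1$ is the light scalar mass given in (5.5). The abundance is thus that of the minimal singlet model.

For that model, the observed density is obtained on the curve $\log_{10}\lambda_P\simeq-3.63+1.04\log_{10}(M_2/\mathrm{GeV})$ [10]. In the present mass range this reads

$$\lambda_P=c\,M_2,\qquad c=0.30\text{–}0.31\ \mathrm{TeV}^{-1}.\tag{5.1}$$

The sign of $\kappa_3$ enters only through the $hh$ channel, at the percent level. To cover this and the accuracy of the fit, $c$ is allowed to lie anywhere in $[0.28,0.33]\ \mathrm{TeV}^{-1}$. Then $|\kappa_3|<0.09$ and $0.47\le M_2/\mathrm{TeV}\le1.06$. In addition, $\lambda_P/M(1)$ lies in $[0.277,0.33]\ \mathrm{TeV}^{-1}$.

In nuclear scattering, by contrast, $S_1$ does not decouple, because its propagator at zero momentum grows as $w^2$. In the basis $(h,S_1)$, the mass matrix and the gradient of the squared DM mass are

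$$\mathcal M^2=\begin{pmatrix}2\lambda v^2&-Av/w\\-Av/w&U''(1)/w^2\end{pmatrix},\qquad\mathbf g=\begin{pmatrix}-\lambda_Pv\\2GM(1)/w\end{pmatrix}.\tag{5.2}$$

Only $h$ couples to quarks, so the amplitude is proportional to the first component of $\mathcal M^{-2}\mathbf g$. With $f_N\simeq0.30$ [10], this gives

$$\sigma_{SI}=\frac{\lambda_{\rm eff}^2f_N^2M_N^4}{4\pi M_H^4(M_2+M_N)^2},\qquad\lambda_{\rm eff}=\frac{2AG\,M(1)-\lambda_PU''(1)}{U''(1)-A^2/2\lambda}.\tag{5.3}$$

The cross section vanishes when

$$G=\frac{\lambda_P}{M(1)}\,\frac{U''(1)}{2A}.\tag{5.4}$$

The right side is continuous in $G$. By (2.3) and (3.11), it lies between 418 and 529 GeV throughout the interval $415\le G/\mathrm{GeV}\le550$. The intermediate value theorem therefore supplies a solution for every point of (2.4). This proves statement 4 and completes the construction.

The cancellation need not be precise. Already $|\lambda_{\rm eff}|\le0.05\lambda_P$ puts $\sigma_{SI}$ below $2.2\times10^{-48}\,\mathrm{cm}^2$, the strongest limit of [11] at any mass. A momentum transfer $q\le0.3$ GeV leaves only $|\lambda_{\rm eff}|\simeq\lambda_Pq^2/M_1^2<0.003\lambda_P$. Loop corrections to (5.3) have not been computed. A correction of a few percent to either term would displace the solution of (5.4) without removing it.

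The light scalar mass and the mixing angle follow from (5.2):

$$M_1^2\simeq\frac{U''(1)-A^2/2\lambda}{w^2},\qquad|\theta|\simeq\frac{Av}{wM_H^2}.\tag{5.5}$$

Thus $M_1\simeq6$–$10$ GeV and $\sin^2\theta\le2.5\times10^{-4}$. This state is too heavy to be produced in $B$ decays, and its mixing is far below the LEP limits [22]. The coupling for $h\to S_1S_1$ is of order $\theta^2M_H^2/v$, so this decay is negligible.

## 6 Conclusions

It has been shown that the two scalar singlet model realizes every strength $2/3\le\alpha\le10^3$ together with every bubble separation $0.02\le H_nR_*\le0.3$. In each case the electroweak vacuum is the global minimum, the transition completes, and the sphalerons stay frozen. The odd singlet supplies all of the DM while evading **LZ**.

This replaces the isolated benchmarks of [2] by an analytically constructed region, which extends to strengths more than a thousand times larger and bubbles more than ten times larger. Unlike the scale invariant realizations [4,5], it has DM at or below about 1 TeV, and the two GW parameters can be set separately. The correlation between strength and duration found in other models [8] is therefore not forced by renormalizability, even with the DM constraints imposed.

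The result is an existence statement and has three limitations. First, the linear term in $P$ is finely tuned: $j/\epsilon\simeq4\times10^{-8}$ in table 1, scaling as $w^{-4}$. Second, thermal resummation has not been included. It will shift the relation (3.6) between $M_0$ and $T_n$, most strongly at the highest $T_n$, and the bounds of section 3 are proved only without it. Third, the GW amplitudes at large $\alpha$ rely on an extrapolated fit. A resummed calculation, and the addition of the CP violation needed for baryogenesis, remain open.
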